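\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vis}{\mathrm{vis}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Santal\'o formula on arbitrary sub-Riemannian manifolds]{A Santal\'o formula on arbitrary sub-Riemannian manifolds and the extremal domains for the first Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Santal\'o formula on the horizontal unit sphere bundle of any sub-Riemannian manifold, for any smooth volume and any relatively compact set of finite perimeter. It contains the reduced Santal\'o formula of Prandi, Rizzi and Seri, and needs neither their two invariance hypotheses nor their boundary regularity. Hardy-type and isoperimetric-type inequalities follow in the same generality and with the same constants, as does the bound
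\[
\lambda_1\ge k\pi^2/L^2
\]
for the first Dirichlet eigenvalue, where $k$ is the rank and $L$ is the supremum of the lengths of chords.

We then characterize equality, and give a negative answer to their question whether Hopf hemispheres are the only extremal domains of totally geodesic foliations. In corank one we determine all extremal domains: they are the mapping tori of round hemispheres and the hemispheres of weighted Hopf flows. In particular, the Hopf hemisphere is the only Sasakian one in dimension at least five.
\end{abstract}

\maketitle

\section{Introduction and results}

On a Riemannian manifold with boundary, Santal\'o's formula computes an integral over the unit tangent bundle by following the geodesics that enter through the boundary. Croke \cite{Croke} derived from it sharp isoperimetric and eigenvalue estimates which require no curvature bound.

In sub-Riemannian geometry the unit covectors at a point form a cylinder of infinite measure, and Croke's averaging arguments break down. Versions of the formula with compact fibers were found by Pansu \cite{Pansu} for the Heisenberg group and by Montefalcone \cite{Mon} for Carnot groups. The most general one known to us is due to Prandi, Rizzi and Seri \cite[Thm.~1]{PRS}. They consider domains with piecewise $C^{1,1}$ boundary, fix a volume $\omega$ and a complement $\V$ of the distribution, and assume:
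\begin{itemize}
\item[(\textbf{H1})] the geodesic flow preserves the annihilator of $\V$;
\item[(\textbf{H2})] the restricted, or \emph{reduced}, flow preserves the product of $\omega$ with the Euclidean measure on the fibers of this annihilator.
\end{itemize}
These conditions are restrictive. In corank one they force the existence of a transverse infinitesimal isometry (Lemma~\ref{l:corank}).

In this paper we remove both hypotheses, and the boundary regularity, by using the flow of a metric connection adapted to the volume. We then study the equality case of the resulting eigenvalue bound and settle the open question of \cite[Sec.~1.7]{PRS}.

\subsection{Setting and examples}
Throughout, $N$ is a connected manifold, $\D\subseteq TN$ is a bracket-generating distribution of rank $k\geq 2$ with metric $g$, and $\omega$ is a smooth positive density. Let $\Pi:UN\to N$ be the bundle of unit vectors of $\D$. Its fibers are spheres $\Sp^{k-1}$, with their standard measures $\eta_q$, and we set $\mu=\eta_q\otimes\omega$.

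A \emph{metric connection} will mean a covariant derivative $\nabla_XY\in\Gamma(\D)$, defined for $X,Y\in\Gamma(\D)$, which preserves $g$. For $v\in UN$ let $\gamma_v$ be the maximal horizontal curve with $\nabla_{\dot\gamma}\dot\gamma=0$ and $\dot\gamma(0)=v$, and let $\phi_t(v)=\dot\gamma_v(t)$. We say that $\nabla$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\dive_\omega X=\tr \nabla X,\qquad\forall X\in\Gamma(\D).
\end{equation}
The Levi-Civita and Tanaka--Webster connections are balanced for their usual volumes.

\subsection{Santal\'o formulas}
Let $M\subseteq N$ be a relatively compact Borel set of \emph{finite perimeter} \cite{AGM}. This means that there are a finite measure $\sigma$ and a Borel unit section $\n$ of $\D$ such that
\begin{equation}\label{eq:perimeter}
\int_M\dive_\omega X\,\omega=-\int_N g(X,\n)\,d\sigma
\end{equation}
for all compactly supported $X\in\Gamma(\D)$. For a Lipschitz domain, $\n$ is the inner horizontal normal and $\sigma=\iota_\n\omega$ on $\partial M$. We define the \emph{exit length} and the \emph{optimal exit length} by
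\begin{align*}
\ell(v)&=\sup\{T\ge0\mid \gamma_v(t)\in M\text{ for a.e. }t\in[0,T]\},\\
\tilde\ell(v)&=\sup\{T\in[0,\ell(v)]\mid \gamma_v|_{[0,T]}\text{ is length-minimizing}\}.
\end{align*}
The \emph{visible set} $U^\vis M$ consists of the $v\in\Pi^{-1}(M)$ with $\ell(-v)<\infty$. Its subset where $\tilde\ell(-v)=\ell(-v)$ is denoted by $\tilde U^\vis M$. The \emph{incoming flux} is the measure $\nu^+=g(v,\n_q)_+\,\eta_q\otimes\sigma$.

\begin{theorem}[Santal\'o formulas]\label{t:santalo}
Let $(N,\D,g)$ and $\omega$ be arbitrary.
\begin{itemize}
\item[(i)] Every complement $\V$ of $\D$ determines a balanced connection, given by \eqref{eq:connection}. If \emph{(\textbf{H1})} and \emph{(\textbf{H2})} hold, its flow is the reduced geodesic flow.
\item[(ii)] For every balanced connection, every relatively compact set $M$ of finite perimeter and every Borel function $F:UN\to[0,\infty]$,
\begin{align}
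\int_{U^\vis M}F\,d\mu&=\int_{UN}\left(\int_0^{\ell(v)}F(\phi_t v)\,dt\right)d\nu^+(v),\label{eq:santalo}\\
\int_{\tilde U^\vis M}F\,d\mu&=\int_{UN}\left(\int_0^{\tilde\ell(v)}F(\phi_t v)\,dt\right)d\nu^+(v).\label{eq:santalo2}
\end{align}
Moreover, $\ell(-v)=0<\ell(v)<\infty$ for $\nu^+$-a.e.\ $v$.
\end{itemize}
\end{theorem}

If $M$ is closed, $\ell$ is the usual exit length, so Theorem~\ref{t:santalo} contains \cite[Thm.~1]{PRS}.

\begin{rmk}
The curves $\gamma_v$ are horizontal and have unit speed. Without (\textbf{H1}) and (\textbf{H2}) they need not be locally minimizing, and \eqref{eq:santalo2} may then be trivial. Formula \eqref{eq:santalo} and its consequences do not use minimality.
\end{rmk}

In the rest of the introduction a balanced connection is fixed.

\subsection{Hardy-type inequalities}
Let $\Omega\subseteq N$ be any relatively compact open set, and let $U\Omega=\Pi^{-1}(\Omega)$. For $v\in U\Omega$ let $\tau(v)\in(0,\infty]$ be the first time at which $\gamma_v\notin\Omega$. The \emph{chord} through $v$ is the restriction of $\gamma_v$ to $(-\tau(-v),\tau(v))$. Its length is $L(v)=\tau(v)+\tau(-v)$. We write $\nabla_H$ for the horizontal gradient.

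\begin{prop}[Hardy-type inequalities]\label{p:hardy}
For $p>1$ and $f\in C_c^\infty(\Omega)$,
\begin{align*}
\int_\Omega|\nabla_Hf|^p\omega&\ge \pi_p^p\,C_{p,k}\int_{U\Omega}\frac{|f\circ\Pi|^p}{L(v)^p}\,d\mu,\\
\int_\Omega|\nabla_Hf|^p\omega&\ge \Big(\frac{p-1}{p}\Big)^pC_{p,k}\int_{U\Omega}\frac{|f\circ\Pi|^p}{\min\{\tau(v),\tau(-v)\}^p}\,d\mu,
\end{align*}
where $\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}$ and $C_{p,k}^{-1}=\int_{\Sp^{k-1}}|u_1|^p\,du$.
\end{prop}

\subsection{Lower bound for the first Dirichlet eigenvalue}
Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta_\omega=-\dive_\omega\nabla_H$, and let $L=\sup_{U\Omega}L(v)$.

\begin{prop}[Spectral lower bound]\label{p:lambda}
For every relatively compact open set $\Omega$,
\begin{equation}\label{eq:lambda}
\lambda_1(\Omega)\ge\frac{k\pi^2}{|\Sp^{k-1}|}\inf_{q\in\Omega}\int_{U_qN}\frac{d\eta_q(v)}{L(v)^2}\ge\frac{k\pi^2}{L^2}.
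\end{equation}
\end{prop}

\begin{rmk}
The bound is nontrivial on all sufficiently small sets. Over a fixed compact set the curves $\gamma_v$ have bounded geodesic curvature for a Riemannian extension of $g$. Hence the distance from $\gamma_v(0)$ to $\gamma_v(t)$ is at least $t-O(t^2)$, and $L\le\delta+O(\delta^2)$ for subsets of small diameter $\delta$.
\end{rmk}

By a \emph{domain} we mean a nonempty, connected, relatively compact open set which is the interior of its closure. It is \emph{extremal} if $L<\infty$ and $\lambda_1(\Omega)=k\pi^2/L^2$. Measuring chords in $\overline\Omega$ can only increase $L$, so a domain attaining the bound of \cite{PRS} is extremal. Set $\nabla^2f(X,Y)=XYf-(\nabla_XY)f$.

\begin{prop}[Equality case]\label{p:equality}
A domain $\Omega$ is extremal if and only if there are $\kappa>0$ and a positive $f\in C^\infty(\Omega)$, with $\{f\ge\varepsilon\}$ compact for all $\varepsilon>0$, such that
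\begin{equation}\label{eq:obata}
\nabla^2f(v,v)=-\kappa f,\qquad\forall v\in U\Omega.
\end{equation}
In this case all chords have length $\pi/\sqrt\kappa$, and the functions $f$ with these properties are the positive first eigenfunctions.
\end{prop}

The freedom in the choice of $\nabla$ is useful even on Riemannian manifolds. In Section~\ref{s:riem} we give domains on which \eqref{eq:lambda} is an equality for a suitable connection, while the bound obtained from geodesics is strict.

\subsection{Isoperimetric-type inequalities}
Let $M$ be as in Theorem~\ref{t:santalo}, with $\omega(M)>0$ and perimeter $P(M)=\sigma(N)>0$. The \emph{mean visibility angle} is $\vartheta=\mu(U^\vis M)/\mu(\Pi^{-1}M)$. Let $\ell_M$ be the $\nu^+$-essential supremum of $\ell$. Define $\tilde\vartheta$ and $\tilde\ell_M$ in the same way from $\tilde U^\vis M$ and $\tilde\ell$.

\begin{prop}[Isoperimetric-type inequalities]\label{p:iso}
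With $C=2\pi|\Sp^{k-1}|/|\Sp^k|$, we have
\[
\ell_M\,P(M)\ge C\vartheta\,\omega(M),\qquad \tilde\ell_M\,P(M)\ge C\tilde\vartheta\,\omega(M).
\]
Furthermore,
\[
P(M)=\frac{2\pi}{|\Sp^k|}\int_{U^\vis M}\frac{d\mu(v)}{\ell(v)+\ell(-v)}.
\]
\end{prop}

\subsection{Rigidity}
A structure is \emph{tamed by a totally geodesic foliation} if $\D$ is the orthogonal complement of a Riemannian foliation with bundle-like metric and totally geodesic leaves, and $g$ is the induced metric. We then take $\V$ tangent to the leaves, $\omega$ the Riemannian volume, and $\nabla$ as in Theorem~\ref{t:santalo}(i). These structures satisfy (\textbf{H1}) and (\textbf{H2}) \cite[Sec.~5.2]{PRS}.

It is shown in \cite{PRS} that the hemispheres of the complex and quaternionic Hopf fibrations are extremal. The authors ask whether these, and possibly the octonionic one, exhaust the extremal domains of compact manifolds in this class. They do not, and in corank one we can give the complete list. Let $\Sp^m_+=\Sp^m\cap\{x_0>0\}$.

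\begin{theorem}[Extremal domains in corank one]\label{t:rigidity}
Let $\D$ have corank one and be tamed by a totally geodesic foliation. A domain $\Omega$ is extremal if and only if, after multiplying $g$ by a constant, $(\Omega,\D,g,\V,\omega)$ is isomorphic to one of the following.
\begin{itemize}
\item[(A)] \emph{A mapping torus.} This is the quotient of $\Sp^k_+\times\R$ by $(y,t)\mapsto(Ry,t+t_0)$, where $R\in O(k)$ and $t_0>0$. Here $\D=\ker(dt+\alpha)$ for an $R$-invariant one-form $\alpha$ on $\Sp^k_+$, the metric $g$ is the lift of the round one, $\V=\R\partial_t$ and $\omega=\mathrm{vol}_{\Sp^k}\otimes dt$.
\item[(B)] \emph{A weighted Hopf hemisphere.} This is $\Sp^{k+1}_+$, with $k$ even, $\V_x=\R Ax$ and $\D_x=(Ax)^\perp$, where $A$ is an invertible skew-symmetric matrix. The metric $g$ is the restriction of the round one, and $\omega=|Ax|^{-1}\mathrm{vol}_{\Sp^{k+1}}$.
\end{itemize}
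\end{theorem}

No curvature bound is assumed, and $\D$ need not be contact or equiregular. By Lemma~\ref{l:corank}, the theorem covers every corank one structure satisfying (\textbf{H1}) and (\textbf{H2}).

\begin{cor}[Sasakian rigidity]\label{c:sasaki}
Up to scaling, the only extremal domain in a Sasakian manifold of dimension at least five is the hemisphere of the complex Hopf fibration. This fails in dimension three.
\end{cor}

All chords in family (B) are minimizing, so the answer to the question remains negative under the minimality assumption of Croke's rigidity theorem. In Section~\ref{s:examples} we also check that the octonionic hemisphere is extremal. Finally, we show that \emph{every} closed Riemannian manifold of dimension $k\ge2$ is the leaf space of an extremal domain of corank $k$.

\subsection{Afterwords and further developments}
Several of our tools are borrowed. The connection $\nabla^\V$ of Section~\ref{s:prelim} comes from nonholonomic mechanics; see \cite{Tan}. Boscain, Neel and Rizzi \cite{BNR} studied when the Laplacian associated with $\V$ equals $\Delta_\omega$, that is, when $\nabla^\V$ is balanced. They showed that on quasi-contact structures there may be no such $\V$, so a correction is needed. Ours is the classical device of absorbing a drift into the torsion of a metric connection \cite[Ch.~V, \S4]{IW}.

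Slicing of sets of finite perimeter along horizontal lines appears in \cite{Mon} for Carnot groups, and \eqref{eq:campbell} below is modeled on the Campbell formula for stationary point processes. The derivation of the inequalities follows \cite{Croke,CD,PRS}. For arbitrary open subsets of the Heisenberg group, a Hardy inequality of this kind is in \cite[Prop.~6.1]{FLS}.

Equation \eqref{eq:obata} is a horizontal form of Obata's equation \cite{Obata}. The Riemannian equality case is treated in \cite{Croke,CD}. For functions constant along the leaves, which give family (A), compare \cite{LR}. Sub-Riemannian Obata theorems are known for CR, quaternionic contact and $H$-type structures \cite{IV,BK}. There the Levi form is algebraically tied to the metric, whereas in Theorem~\ref{t:rigidity} it is arbitrary and may vanish at some points. We do not classify the extremal domains in corank greater than one.

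\subsection{Structure of the paper}
Section~\ref{s:srg} lists the standard facts we use. Balanced connections are constructed in Section~\ref{s:prelim}, and the Santal\'o formulas are proved in Section~\ref{s:santalo}. Section~\ref{s:examples} contains the examples, and Section~\ref{s:applications} the proofs of Propositions~\ref{p:hardy}--\ref{p:iso}. Theorem~\ref{t:rigidity} is proved in Section~\ref{s:rigidity}, with one computation deferred to Appendix~\ref{a:weight}.

\section{Sub-Riemannian geometry}\label{s:srg}

We use the following known results. Here $H^1_0(\Omega)$ is the completion of $C^\infty_c(\Omega)$ for the norm $\|f\|_2+\|\nabla_Hf\|_2$.
\begin{itemize}
\item[(F1)] Any two points of a connected open set are joined within it by a concatenation of integral curves of horizontal vector fields (Chow--Rashevskii).
\item[(F2)] Let $Z$ be a closed set and $X$ a smooth vector field. If for each $q\in Z$ the vector $X_q$ is the velocity of a smooth curve in $Z$ passing through $q$, then the flow of $X$ preserves $Z$ \cite{Bony}.
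\item[(F3)] On a domain, $\lambda_1$ has an eigenfunction in $H^1_0$ which is smooth, positive and bounded. Existence and smoothness follow from H\"ormander's subelliptic estimate \cite{Hor}, boundedness from the same estimate and Moser iteration, and positivity from the strong maximum principle \cite{Bony}.
\item[(F4)] A bounded function whose distributional horizontal gradient is bounded has a continuous representative \cite{GN}.
\item[(F5)] Let $u(t,y)$ be locally integrable on an open subset of $\R\times\R^m$, with $\partial_tu$ a Radon measure. Then $u_y=u(\cdot,y)$ has locally bounded variation for a.e.\ $y$, and $\partial_tu=Du_y\otimes dy$, $|\partial_tu|=|Du_y|\otimes dy$ \cite[Sec.~3.11]{AFP}.
\end{itemize}

\section{Preliminary constructions}\label{s:prelim}

\subsection{Invariance}
Let $\nabla$ be a metric connection and $G$ the generator of $\phi_t$. Identifying a function $f$ on $N$ with $f\circ\Pi$, we have $Gf(v)=df(v)$ and $G^2f(v)=\nabla^2f(v,v)$. Note also that $\gamma_{-v}(t)=\gamma_v(-t)$. The difference of the two sides of \eqref{eq:balanced} is $C^\infty$-linear in $X$, so there is $W\in\Gamma(\D)$ with
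\[
g(W,X)=\dive_\omega X-\tr\nabla X .
\]

\begin{lemma}\label{l:invariance}
We have $\dive_\mu G(v)=g(W,v)$. Thus $\phi_t$ preserves $\mu$ if and only if $\nabla$ is balanced.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be a local orthonormal frame, $u_i$ the corresponding fiber coordinates on $\D$, and $\Gamma_{ij}^l=g(\nabla_{X_i}X_j,X_l)=-\Gamma_{il}^j$. On $\D$,
\[
G=\sum_iu_iX_i-\sum_{i,j,l}u_iu_j\Gamma_{ij}^l\,\partial_{u_l}.
\]
Its divergence with respect to $du\otimes\omega$ is $\sum_ju_j(\dive_\omega X_j-\sum_l\Gamma_{lj}^l)=g(W,u)$. Since $G|u|=0$, passing to polar coordinates in the fibers gives the claim.
\end{proof}

Let $\mathcal O\subseteq\R\times UN$ be the open set on which the flow is defined. For a balanced connection, Lemma~\ref{l:invariance} shows that the involution
\[
J:\mathcal O\to\mathcal O,\qquad J(t,v)=(-t,\phi_tv),
\]
preserves $dt\otimes\mu$.

\subsection{Existence of balanced connections}
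\begin{proof}[Proof of Theorem~\ref{t:santalo}(i)]
Extend $g$ to a Riemannian metric with $\V\perp\D$, and let $\nabla^\V$ be the projection on $\D$ of its Levi-Civita connection. By Koszul's formula, $\nabla^\V$ depends only on $(\D,g,\V)$. Let $W$ be the field associated with $\nabla^\V$, and set
\begin{equation}\label{eq:connection}
\nabla_XY=\nabla^\V_XY+\frac{g(Y,W)X-g(X,Y)W}{k-1}.
\end{equation}
The added term is orthogonal to $Y$, and its trace in $X$ is $g(Y,W)$. Hence $\nabla$ is metric and balanced.

Write $[X_i,X_l]=\sum_jc_{il}^jX_j$ modulo $\V$. By Koszul's formula, the flow of $\nabla^\V$ is given by
\[
\dot\gamma=\sum_iu_iX_i,\qquad\dot u_l=\sum_{i,j}c_{il}^ju_iu_j.
\]
With $u_i=\langle\lambda,X_i\rangle$, Hamilton's equations give $\dot\gamma=\sum_iu_iX_i$ and $\dot u_l=\sum_iu_i\langle\lambda,[X_i,X_l]\rangle$. The two systems agree as long as $\lambda$ annihilates $\V$. So under (\textbf{H1}) the reduced flow is the flow of $\nabla^\V$. By the proof of Lemma~\ref{l:invariance}, (\textbf{H2}) then means $W=0$, that is $\nabla=\nabla^\V$.
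\end{proof}

\subsection{Corank one}\label{s:corank}
If $\D$ has corank one, there is locally a one-form $\theta$, unique up to sign, with $\ker\theta=\D$ and $\omega=|\mathrm{vol}_\D\wedge\theta|$. Let $\xi$ be the section of $\V$ with $\theta(\xi)=1$. We extend $g$ by zero on $\V$, and set $\beta=-\frac12d\theta|_\D$. The function $|\beta|$ depends only on $(\D,g,\omega)$. Since $\D$ is bracket-generating, $\beta\neq0$ on a dense set.

\begin{lemma}\label{l:corank}
In corank one, \emph{(\textbf{H1})} and \emph{(\textbf{H2})} hold if and only if the flow of $\xi$ preserves $\D$ and $g$. In this case the metric $g+\theta^2$ and the orbits of $\xi$ tame the structure by a totally geodesic foliation.
\end{lemma}

\begin{proof}
The derivative of $\langle\lambda,\xi\rangle$ along the geodesic flow is $\sum_iu_i\langle\lambda,[X_i,\xi]\rangle$. So (\textbf{H1}) means that $g([\xi,X_i],X_j)$ is skew-symmetric. Computing the divergence in the frame $X_1,\dots,X_k,\xi$ gives $g(W,X)=\theta([\xi,X])$ for $\nabla^\V$. So, given (\textbf{H1}), condition (\textbf{H2}) means $[\xi,\D]\subseteq\D$. Together, they say that $\xi$ is a unit Killing field of $g+\theta^2$.
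\end{proof}

\section{Santal\'o formula}\label{s:santalo}

From now on $\nabla$ is balanced.

\subsection{Sets of finite perimeter}
Let $\nu=g(v,\n_q)\,\eta_q\otimes\sigma$. This is a signed measure with positive part $\nu^+$.

\begin{lemma}\label{l:green}
For $\zeta\in C^\infty_c(UN)$ we have $\int_{\Pi^{-1}M}G\zeta\,d\mu=-\int\zeta\,d\nu$.
\end{lemma}

\begin{proof}
Define a horizontal field by $X_q=\int_{U_qN}\zeta(v)\,v\,d\eta_q$. For $h\in C_c^\infty(N)$, Lemma~\ref{l:invariance} gives
\[
\int h\,G\zeta\,d\mu=-\int\zeta\,Gh\,d\mu=-\int_N Xh\,\omega=\int_Nh\dive_\omega X\,\omega.
\]
Hence $\int_{U_qN}G\zeta\,d\eta_q=\dive_\omega X(q)$, and we conclude by \eqref{eq:perimeter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:santalo}(ii)]
Let $u(t,v)=u_v(t)=\chi_M(\gamma_v(t))$ on $\mathcal O$. A curve $\gamma_v$ can be continued as long as it stays in the compact set $\overline M$, and $\ell(v)\ge T$ if and only if $(T,v)\in\mathcal O$ and $\int_0^Tu_v\,dt=T$. So $\ell$ is Borel. Since the sub-Riemannian distance is continuous, $\tilde\ell$ and the two visible sets are Borel as well.

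\emph{Step 1: counting entries.} For $\zeta\in C_c^\infty(\mathcal O)$ we have $(\partial_t\zeta)\circ J=(G-\partial_t)(\zeta\circ J)$, while $u\circ J=\chi_M\circ\Pi$. By Lemma~\ref{l:green},
\[
-\int u\,\partial_t\zeta\,dt\,d\mu=-\int(\chi_M\circ\Pi)\,(G-\partial_t)(\zeta\circ J)\,dt\,d\mu=\int\zeta\circ J\,dt\,d\nu .
\]
Thus $\partial_tu=J_*(dt\otimes\nu)$ is a Radon measure, with positive part $J_*(dt\otimes\nu^+)$.

Apply (F5) in charts where $\mu$ is the Lebesgue measure. For $\mu$-a.e.\ $v$, the function $u_v$ agrees a.e.\ with the indicator of a locally finite union of open intervals with disjoint closures. Let $E(v)$ be the set of their left endpoints in the interval of definition of $\gamma_v$. Then $(Du_v)^+$ is the counting measure of $E(v)$. Equating positive parts, we get for every Borel $\Psi\ge0$ on $\mathcal O$
\begin{equation}\label{eq:campbell}
\int\sum_{s\in E(v)}\Psi(-s,\phi_sv)\,d\mu(v)=\int_{\mathcal O}\Psi(t,v)\,dt\,d\nu^+(v).
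\end{equation}
If $s\in E(v)$, then $\ell(-\phi_sv)=0$, and $\ell(\phi_sv)>0$ is the length of the interval starting at $s$. So \eqref{eq:campbell} shows that $\ell(-v)=0<\ell(v)$ for $\nu^+$-a.e.\ $v$.

\emph{Step 2: the formulas.} Let $Z$ be the set of $v$ for which $u_v$ is not a.e.\ equal to $u_v(0)$ on any neighborhood of $0$. By Step 1, for a.e.\ $v$ the set $\{t\mid\phi_tv\in Z\}$ is negligible. Since $J$ preserves $dt\otimes\mu$, it follows that $\mu(Z)=0$.

Take $\Psi(t,v)=F(\phi_tv)\chi_{\{0<t<\ell(v)\}}$. The sum in \eqref{eq:campbell} equals $F(v)$ if $0$ lies in an interval starting at a point of $E(v)$, and vanishes otherwise. For a.e.\ $v\notin Z$, the first alternative occurs exactly when $v\in U^\vis M$. This proves \eqref{eq:santalo}. The choice $F=1$ gives $\ell<\infty$ $\nu^+$-a.e.

Finally, if $\ell(-v)=0$ and $0<t<\ell(v)$, then $\ell(-\phi_tv)=t$. So for a.e.\ such $t$ we have $\phi_tv\in\tilde U^\vis M$ if and only if $t\le\tilde\ell(v)$. Applying \eqref{eq:santalo} to $F\chi_{\tilde U^\vis M}$ yields \eqref{eq:santalo2}.
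\end{proof}

\subsection{Arbitrary open sets}
The following variant involves no boundary measure.

\begin{lemma}\label{l:average}
Let $\Omega$ be open and relatively compact, and let $U'=\{v\in U\Omega\mid L(v)<\infty\}$. For every Borel $F\ge0$,
\[
\int_{U'}F\,d\mu=\int_{U'}\frac1{L(v)}\int_{-\tau(-v)}^{\tau(v)}F(\phi_tv)\,dt\,d\mu(v).
\]
Moreover, $\tau(v)=\tau(-v)=\infty$ for a.e.\ $v\in U\Omega\setminus U'$.
\end{lemma}

\begin{proof}
The function $\tau$ is lower semicontinuous. The involution $J$ preserves $L$ and the set of pairs $(t,v)$ with $v\in U'$ and $-\tau(-v)<t<\tau(v)$. Changing variables by $J$ gives the formula.

The sets $A_j=\{\tau(v)=\infty,\ j<\tau(-v)\le j+1\}$, $j\ge0$, are disjoint and satisfy $\phi_1(A_j)\subseteq A_{j+1}$. Since $\mu$ is invariant and $\mu(U\Omega)<\infty$, they are negligible. So are the sets $-A_j$.
\end{proof}

\section{Examples}\label{s:examples}

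Extremality is checked here by means of Proposition~\ref{p:equality}, which is proved in the next section.

\subsection{Pseudo-Hermitian manifolds}
Consider a strictly pseudoconvex CR manifold with contact form $\theta$ and volume $\theta\wedge(d\theta)^d$. If $\V$ is spanned by the Reeb field, then $\nabla^\V$ is the horizontal part of the Tanaka--Webster connection. It is balanced, by the formula for $W$ in the proof of Lemma~\ref{l:corank}. Thus our results hold with the horizontal Tanaka--Webster geodesics, whatever the torsion. By the same lemma, (\textbf{H1}) and (\textbf{H2}) hold for this volume and some complement only if the Reeb field is an infinitesimal isometry, that is, only in the Sasakian case.

\subsection{Riemannian balls}\label{s:riem}
Let $k\ge3$ and $\D=TN$. Take $\Omega=\{r<\pi/2\}$ in a slightly larger ball with metric $dr^2+\sin^2r\,h_r$ and its Riemannian volume. Here the $h_r$ are metrics on $\Sp^{k-1}$ with a common volume form, round for small $r$ and not all equal for $r<\pi/2$. For $f=\cos r$, the tensor
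\[
Q=\operatorname{Hess}f+fg=-\tfrac12\sin^3r\,\partial_rh_r
\]
is traceless, annihilates $\nabla f$, and vanishes near $r=0$. Hence
\[
\nabla_XY=\nabla^{\mathrm{LC}}_XY+\frac{Q(X,Y)\nabla f-(Yf)\,QX}{|\nabla f|^2}
\]
is metric and balanced, and $f$ solves \eqref{eq:obata} with $\kappa=1$. For this connection \eqref{eq:lambda} gives the exact value $\lambda_1=k$. For the Levi-Civita connection $\lambda_1>k\pi^2/L^2$, because $Q\not\equiv0$.

\subsection{Spheres}\label{s:spheres}
Let $\V$ be tangent to a Riemannian foliation of a round sphere, and let $\D=\V^\perp$. A great circle which is horizontal at one point is horizontal everywhere. These circles are therefore the curves $\gamma_v$ of $\nabla^\V$, and $f=x_0$ solves \eqref{eq:obata} with $\kappa=1$. So the hemisphere is extremal whenever $\D$ is bracket-generating and $\nabla^\V$ is balanced. Its chords are minimizing, since they minimize the round distance, and both inequalities of Proposition~\ref{p:iso} are equalities.

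This applies to the octonionic Hopf fibration and gives $\lambda_1(\Sp^{15}_+)=8$, as expected in \cite{PRS}. (The corresponding sub-Laplacian has since been computed in \cite{BC}.)

It also applies to the structures in (B), which are defined on the whole of $\Sp^{k+1}$. Indeed, $\D$ is contact because $A$ is invertible. The field $\xi=Ax$ preserves $\D$ and $g$, so Lemma~\ref{l:corank} applies, with $\theta=\langle Ax,\cdot\rangle/|Ax|^2$. We have
\begin{equation}\label{eq:betaA}
\beta(X,Y)=-\langle AX,Y\rangle/|Ax|^2 .
\end{equation}
If $A^2x=-sx$, then $|\beta|^2=(|A|^2-2s)/s^2$ at $x$, in Hilbert--Schmidt norms. This is strictly decreasing in $s\in(0,|A|^2/2]$. As $|\beta|$ is even and continuous on the sphere, it is constant on the hemisphere only if $A^2$ is scalar, which is the Hopf case. For all other $A$, the domain is not a Hopf hemisphere, even up to scaling.

A simpler counterexample, of type (A), is the solid torus in $\Sp^3$ lying over a hemisphere of the base of the Hopf fibration $\Sp^3\to\Sp^2(\frac12)$. It has $L=\pi/2$ and $\lambda_1=8$.

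\subsection{Extremal domains over an arbitrary base}
Let $B$ be a closed connected Riemannian manifold of dimension $k\ge2$, and let $c>0$. On $E=\R e\oplus TB$ consider the metric connection
\[
D_Xe=cX,\qquad D_XY=\nabla^B_XY-c\langle X,Y\rangle e,
\]
which describes the rolling of $B$ on a sphere of radius $1/c$ \cite{CK}. Let $N$ be the unit sphere bundle of $E$, and $\D$ the horizontal distribution of $D$, with the metric lifted from $B$. Parallel transport is an isometry between fibers, so $N\to B$ is a Riemannian submersion with totally geodesic fibers.

The curvature of $D$ annihilates $e$, and maps $Z\in TB$ to $R^B(X,Y)Z-c^2(\langle Y,Z\rangle X-\langle X,Z\rangle Y)$. For large $c$ these operators span $\mathfrak{so}(TB)$ at every point. For orthonormal $X,Y$ we have $D_X(X\wedge Y)=-c\,e\wedge Y$ modulo $\mathfrak{so}(TB)$. So the curvature and its first derivatives span $\mathfrak{so}(E)$, and $\D$ is bracket-generating.

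The curves $\gamma_v$ are the parallel unit sections $s(t)$ along geodesics of $B$. Along them $f(s)=\langle s,e\rangle$ satisfies $f''=\langle s,D_t^2e\rangle=-c^2f$. Hence $\{f>0\}$ is an extremal domain, with leaf space $B$.

\section{Applications}\label{s:applications}

\subsection{Hardy-type and isoperimetric inequalities}
\begin{proof}[Proof of Propositions~\ref{p:hardy} and \ref{p:lambda}]
Integration along the fibers gives
\[
\int_\Omega|\nabla_Hf|^p\omega=C_{p,k}\int_{U\Omega}|Gf|^p\,d\mu.
\]
On a chord of finite length $a$, the function $f$ restricts to some $h\in C_c^\infty(0,a)$, and $Gf$ restricts to $h'$. The one-dimensional Poincar\'e and Hardy inequalities (see \cite[Sec.~6.1]{PRS}) read
\[
\int_0^a|h'|^p\ge\Big(\frac{\pi_p}{a}\Big)^p\int_0^a|h|^p,\qquad
\int_0^a|h'|^p\ge\Big(\frac{p-1}p\Big)^p\int_0^a\frac{|h|^p}{\min\{t,a-t\}^p}.
\]
Averaging them by Lemma~\ref{l:average} proves Proposition~\ref{p:hardy}, since both weights vanish a.e.\ outside $U'$. For $p=2$ we have $\pi_2=\pi$ and $C_{2,k}=k/|\Sp^{k-1}|$, so \eqref{eq:lambda} follows from the min-max principle.
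\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:iso}]
The total mass of $\nu^+$ is $P(M)\int_{\Sp^{k-1}}(u_1)_+\,du=P(M)|\Sp^k|/2\pi$. For the inequalities take $F=1$ in \eqref{eq:santalo} and \eqref{eq:santalo2}. For the identity take $F(v)=1/(\ell(v)+\ell(-v))$ in \eqref{eq:santalo}. The inner integral is then $1$ for $\nu^+$-a.e.\ $v$, by the last assertion of Theorem~\ref{t:santalo}.
\end{proof}

\subsection{The equality case}
\begin{proof}[Proof of Proposition~\ref{p:equality}]
Let $\Omega$ be extremal, and rescale $g$ so that $L=\pi$ and $\lambda_1=k$. Let $f$ be a positive first eigenfunction, as in (F3). Choose $f_j\in C_c^\infty(\Omega)$ with $\sum_j\|f_j-f\|^2_{H^1_0}<\infty$. Lemma~\ref{l:average}, applied to $\sum_j(|f_j-f|^2+|Gf_j-Gf|^2)$, shows that for a.e.\ $v$ the restriction $h_v$ of $f$ to the chord through $v$ belongs to $H^1_0$ of that interval. By the same lemma,
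\[
0=\int_{U\Omega}\big((Gf)^2-f^2\big)d\mu=\int_{U\Omega}\frac1{L(v)}\int\big(h_v'^2-h_v^2\big)dt\,d\mu(v).
\]
The inner integral is nonnegative, since $L(v)\le\pi$. So for a.e.\ $v$ it vanishes, which means that $L(v)=\pi$ and $h_v$ is a full arch of a sinusoid. By continuity, $G^2f=-f$ and $f^2+(Gf)^2\le\sup f^2$ on all of $U\Omega$. The first relation is \eqref{eq:obata}.

By the second, the extension of $f\in H^1_0(\Omega)$ by zero has bounded horizontal gradient. It has a continuous representative by (F4). This vanishes outside $\overline\Omega$, hence also on $\partial\Omega$, because $\Omega$ is the interior of $\overline\Omega$. Thus the sets $\{f\ge\varepsilon\}$ are compact.

Conversely, let $f$ be as in the statement, with $\kappa=1$. Along a chord $f''=-f$ and $f>0$, so the chord has finite length. As $f\to0$ at both ends, this length is $\pi$. Hence $\lambda_1\ge k$. Taking the trace of \eqref{eq:obata} and using \eqref{eq:balanced}, we get $\Delta_\omega f=-kf$. Therefore
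\[
\int|\nabla_H(f-\varepsilon)_+|^2\,\omega=k\int f\,(f-\varepsilon)_+\,\omega .
\]
Letting $\varepsilon\to0$ shows that $f\in H^1_0(\Omega)$ and $\lambda_1=k$.
\end{proof}

\section{Rigidity in corank one}\label{s:rigidity}

In the models (A) and (B), the function $x_0$ has the properties required by Proposition~\ref{p:equality}. It remains to prove the converse part of Theorem~\ref{t:rigidity}.

Let $\Omega$ be extremal and $f$ as in Proposition~\ref{p:equality}, with $\kappa=1$ and $\max f=1$. Since $f$ is a full arch of a sinusoid on every chord,
\begin{equation}\label{eq:amplitude}
f^2+|\nabla_Hf|^2\le1 .
\end{equation}
We use the notation of Section~\ref{s:corank}. If $\xi$ is only defined up to sign on $\Omega$, we work on the corresponding connected double cover. This case is excluded at the end of the proof.

Locally $\nabla$ is the lift of the Levi-Civita connection of the leaf space, and $\beta$ is the lift of a two-form. We write $u_j=\xi^ju$. The skew-symmetric part of $\nabla^2u$ is $u_1\beta$, so \eqref{eq:obata} becomes
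\begin{equation}\label{eq:system}
\nabla^2u=-u\,g+u_1\beta .
\end{equation}
A \emph{solution} will mean a smooth solution of \eqref{eq:system}. If $u$ is a solution, so is $u_1$.

The main case is $f_1\not\equiv0$. We will find a complex solution which is an eigenfunction of $\xi$, and use it to rescale the metric along the leaves so that $f$ satisfies the Riemannian Obata equation.

\subsection{The space of solutions}
Let $\mathcal R$ be the curvature tensor of the local leaf space. For $X\in\D$ define the symmetric form
\[
S_X(Y,Z)=|X|^2g(Y,Z)-g(X,Y)g(X,Z)-g(\mathcal R(X,Y)Z,X).
\]
The vertical part of $[X,Y]$ is $2\beta(X,Y)\xi$, so the Ricci identity is
\[
(\nabla^2_{X,Y}-\nabla^2_{Y,X})\nabla_Hu=\mathcal R(X,Y)\nabla_Hu+2\beta(X,Y)\nabla_Hu_1.
\]
Inserting \eqref{eq:system} and taking the product with $X$, we find that every solution satisfies
\begin{equation}\label{eq:ricci}
3\beta(X,Y)\,Xu_1+u_1(\nabla_X\beta)(X,Y)=S_X(Y,\nabla_Hu).
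\end{equation}

\begin{lemma}\label{l:unique}
A solution on a connected open set is identically zero if it vanishes on a nonempty open subset, or if $u=0$ and $du=0$ at a point where $\beta\ne0$. In particular, the solutions form a finite-dimensional space.
\end{lemma}

\begin{proof}
Since $G^2u=-u$, the interior of the zero set of $u\circ\Pi$ is invariant under $\phi_t$. As $\Pi$ is open, the support of $u$ contains every chord that meets it. By (F2) and (F1), the support is empty or is the whole set.

Where $\beta\ne0$, a linear form $\alpha$ is determined by the polynomial $\beta(X,Y)\alpha(X)$. There \eqref{eq:ricci} expresses $\nabla_Hu_1$ linearly in terms of $\nabla_Hu$ and $u_1$, with smooth coefficients. Together with \eqref{eq:system}, this gives a linear ODE for $(u,\nabla_Hu,u_1)$ along horizontal curves. If this triple vanishes at one such point, then $u=0$ nearby by (F1).
\end{proof}

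\subsection{Continuation along the leaves}
The leaves may exit $\Omega$, so it is not clear a priori that $\xi$ acts on solutions with imaginary eigenvalues. The next proof uses the fact that every solution takes opposite values at the two ends of a chord.

\begin{lemma}\label{l:eigen}
If $f_1\not\equiv0$, there is a complex solution $\psi\not\equiv0$ on $\Omega$ with $\xi\psi=ic\psi$ for some real $c\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:unique}, the span of all the $f_j$ has a basis $f,f_1,\dots,f_{m-1}$. The map $\Phi=(f,\dots,f_{m-1})$ satisfies $\xi\Phi=\mathsf C\Phi$ for a constant matrix $\mathsf C$. Let $h_q(t)$, $t\in\R$, be the first component of $e^{t\mathsf C}\Phi(q)$. The superlevel sets of $f$ are compact. Hence the orbit $e^{t\xi}q$ remains in $\Omega$ until the first zero of $h_q$, and until then $h_q(t)=f(e^{t\xi}q)\in(0,1]$.

For a small transversal disc $B$ through $q$, give $B\times\R$ the translation-invariant structure which extends that of a flow box. Put $\tilde\Phi(y,t)=e^{t\mathsf C}\Phi(y)$. Its components solve \eqref{eq:system} for small $t$, hence for all $t$ by analyticity in $t$.

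\emph{Step 1: there is $q$ such that $h_q$ is nonconstant and has only simple zeros.} Choose $B$ in the set where $f_1\ne0$ and $\beta\neq0$. By Lemma~\ref{l:unique}, zero is a regular value of $(y,t)\mapsto h_y(t)$. The multiple zeros of the functions $h_y$ are the critical points of the projection of the zero level onto $B$. The claim follows from Sard's theorem.

\emph{Step 2: if $h_q$ has only simple zeros, then $|h_q|\le1$ on $\R$.} By symmetry we consider only $t\ge0$. We may assume that $h_q$ has a first positive zero $t_1$. For a small $B$ through $q$, the first positive zero $t_1(y)$ of $h_y$ is smooth in $y\in B$. The map $(y,t)\mapsto e^{t\xi}y$ is a local isomorphism from $\{0<t<t_1(y)\}$ into $\Omega$, and pulls $\Phi$ back to $\tilde\Phi$.

Since $\D$ is bracket-generating, it is transverse to the graph of $t_1(\cdot)$ at a dense set of points $z$. From such a $z$ some curve $\gamma_v$ enters the region below the graph. Its image in $\Omega$ is the beginning of a chord $\gamma:(0,\pi)\to\Omega$, along which
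\[
\Phi(\gamma(s))=\tilde\Phi(z)\cos s+\Phi'\sin s
\]
for some $\Phi'\in\R^m$. Letting $s\to\pi$ gives $-\tilde\Phi(z)\in\overline{\Phi(\Omega)}$. By density, there are $q_j\in\Omega$ with $\Phi(q_j)\to-e^{t_1\mathsf C}\Phi(q)$.

Then $h_{q_j}\to-h_q(t_1+\cdot)$ locally in $C^1$. The limit has positive derivative at $0$, and $h_{q_j}(0)>0$. So for small $\delta>0$ and large $j$ we have $h_{q_j}>0$ on $[0,\delta]$, and the points $e^{\delta\xi}q_j$ lie in a fixed superlevel set of $f$. A limit point $q'\in\Omega$ satisfies $h_{q'}=-h_q(t_1+\delta+\cdot)$. Thus $|h_q|\le1$ up to its next zero, and the argument can be repeated from $q'$. The zeros of $h_q$ do not accumulate, so the claim follows.

For $q$ as in Step 1, $h_q$ is a nonconstant exponential polynomial which is bounded on $\R$. Hence $\mathsf C$ has an eigenvalue $ic$ with $c\in\R\setminus\{0\}$. Applying a corresponding left eigenvector to $\Phi$ gives $\psi$.
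\end{proof}

The next lemma is proved in Appendix~\ref{a:weight}.

\begin{lemma}\label{l:weight}
If $\psi$ as in Lemma~\ref{l:eigen} exists, there is $w\in C^\infty(\Omega)$, with $\xi w=0$, such that every solution $u$ satisfies
\begin{equation}\label{eq:mixed}
w\,Xu_1+\tfrac12u_1\,Xw+\beta(X,\nabla_Hu)=0,\qquad\forall X\in\D .
\end{equation}
\end{lemma}

\subsection{Construction of the round metric}
Let $\Sigma=\{f=1\}$. This set is compact.

\begin{lemma}\label{l:positive}
If $f_1\not\equiv0$, then $w>0$ and $f^2+|\nabla_Hf|^2+wf_1^2=1$ on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:system} and \eqref{eq:mixed}, the function $f^2+|\nabla_Hf|^2+wf_1^2$ has zero horizontal gradient. It equals $1$ on $\Sigma$, hence everywhere. By Lemma~\ref{l:unique}, $f_1\ne0$ on a dense set, so \eqref{eq:amplitude} gives $w\ge0$.

Let $T=\nabla_Hf+wf_1\xi$. Differentiating the identity along $\xi$ gives $ff_1+g(\nabla_Hf,\nabla_Hf_1)+wf_1f_2=0$. We combine this with \eqref{eq:mixed} for $u=f$ and $X=\nabla_Hf$, and divide by $f_1$. This gives the second of the relations
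\begin{equation}\label{eq:T}
Tf=1-f^2,\qquad Tw=2w(f+wf_2).
\end{equation}
By the first, the forward orbits of $T$ exist for all times, and $f\to1$ along them.

On $\Sigma$ we have $T=0$. So $\Sigma$ is the disjoint union of the compact sets $\Sigma_0=\Sigma\cap\{w=0\}$ and $\Sigma_1=\Sigma\cap\{wf_2=-1\}$. For small $\varepsilon$, the forward-invariant set $\{f>1-\varepsilon\}$ splits into disjoint neighborhoods of $\Sigma_0$ and $\Sigma_1$. Hence the basins of attraction of $\Sigma_0$ and $\Sigma_1$ are open and partition $\Omega$, and one of them is empty.

If all orbits approach $\Sigma_1$, then $w$ is eventually positive on each of them. By the second equation in \eqref{eq:T}, $w>0$ everywhere.

Suppose that all orbits approach $\Sigma_0$. Along each of them $w\to0$, while eventually $Tw\ge w\ge0$. By \eqref{eq:T} this forces $w\equiv0$. Then $T=\nabla_Hf$, and \eqref{eq:mixed} gives $\iota_Td\theta=0$. So the flow of $T$ preserves $\theta$, and hence $\D$ and $\beta$. By \eqref{eq:system}, a horizontal vector $X_t$ carried by this flow satisfies $\frac{d}{dt}|X_t|^2=-2f|X_t|^2$. Therefore $\beta(X_0,Y_0)=\beta(X_t,Y_t)\to0$. This gives $\beta\equiv0$, a contradiction.
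\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigidity}]
\emph{Case 1: $f_1\equiv0$.} We follow Obata's argument. Here $\nabla^2f=-fg$, so $f^2+|\nabla_Hf|^2=1$. The flow of $\xi$ preserves $f$, so it is complete. The maximum of $f$ is nondegenerate transversally to the leaves, so $\Sigma$ is a finite union of closed orbits.

For a unit horizontal $v$ at a point of $\Sigma$ we have $f(\gamma_v(r))=\cos r$, and $\gamma_v$ is an integral curve of $-\nabla_Hf/|\nabla_Hf|$ for $0<r<\pi/2$. Conversely, the chord leaving $q\notin\Sigma$ in the direction of $\nabla_Hf$ reaches $\Sigma$ at time $\arccos f(q)$. Thus $rv\mapsto\gamma_v(r)$ is a diffeomorphism from the open disc bundle of radius $\pi/2$ in $\D|_\Sigma$ onto $\Omega$. In particular $\Sigma$ is a single orbit, of minimal period $t_0$.

Fix $q\in\Sigma$. The map $(rv,t)\mapsto e^{t\xi}\gamma_v(r)$, with $v\in U_qN$, is the universal covering of $\Omega$. Its deck group is generated by $(y,t)\mapsto(Ry,t+t_0)$, where $R^{-1}$ is the differential of $e^{t_0\xi}$ on $\D_q$. The form $\theta$ pulls back to $dt+\alpha$, with $\alpha$ independent of $t$ and $R$-invariant. Write the transverse metric as $dr^2+g_r$. The equation $\nabla^2f=-fg$ gives $\partial_rg_r=2\cot r\,g_r$, so this metric is round. We obtain (A).

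\emph{Case 2: $f_1\not\equiv0$.} By Lemma~\ref{l:positive}, $\bar g=g+w^{-1}\theta^2$ is a Riemannian metric on $\Omega$. The field $\xi$ is Killing for $\bar g$, the gradient of $f$ is $T$, and $f^2+|T|_{\bar g}^2=1$. Let $Q=\operatorname{Hess}_{\bar g}f+f\bar g$. For horizontal $X,Y$, Koszul's formula gives
\[
\bar\nabla_XX=\nabla_XX,\qquad \bar g(\bar\nabla_X\xi,Y)=-\frac{\beta(X,Y)}w,\qquad\theta(\bar\nabla_X\xi)=-\frac{Xw}{2w}.
\]
So $Q(X,X)=0$ by \eqref{eq:system}, and $Q(X,\xi)=0$ by \eqref{eq:mixed}. Hence $Q$ is pointwise a multiple of $\theta^2$. Differentiating $f^2+|T|^2_{\bar g}=1$ gives $Q(T,\cdot)=0$. Since $\theta(T)=wf_1\neq0$ on a dense set, $Q=0$.

Now $\Sigma$ is finite. The polar coordinate argument of Case 1, applied to the geodesics of $\bar g$, shows that $\Sigma$ is one point and that $(\Omega,\bar g)$ is the round hemisphere $\Sp^{k+1}_+$. The Killing field $\xi$ is then $Ax$ for a skew-symmetric matrix $A$. It follows that $\D=(Ax)^\perp$, $w=|Ax|^{-2}$ and $\omega=|Ax|^{-1}\mathrm{vol}_{\Sp^{k+1}}$.

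It remains to see that $A$ is invertible. If $A$ had rank $2$, then \eqref{eq:betaA} would give $\beta\equiv0$. So its rank is at least $4$. Suppose that $A\bar x=0$ for some $\bar x$ in the closed hemisphere. Take $x_j\to\bar x$ in $\Sp^{k+1}_+$ such that $Ax_j/|Ax_j|$ converges, to $e$ say. The limit of $\D_{x_j}$ contains the hyperplane $e^\perp\cap\operatorname{im}A$ of $\operatorname{im}A$. The form $\langle A\cdot,\cdot\rangle$ is symplectic on $\operatorname{im}A$, which has dimension at least $4$, so it does not vanish on this hyperplane. By \eqref{eq:betaA}, $|\beta|(x_j)\to\infty$. This is impossible, because $\Omega$ is relatively compact in $N$. We obtain (B).

Finally, suppose that we had passed to a double cover. Its deck involution preserves $\Sigma$ and reverses $\xi$. As $\Sigma$ is a point or a single closed orbit, the involution has a fixed point, which is absurd.
\end{proof}

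\begin{proof}[Proof of Corollary~\ref{c:sasaki}]
On a Sasakian manifold $\beta$ is parallel and nonzero. For $k\ge3$ no open subset of $\Sp^k$ carries a nonzero parallel two-form, which excludes (A). In (B), the constancy of $|\beta|$ forces the Hopf case, by Section~\ref{s:spheres}. The solid torus of that section is a three-dimensional counterexample.
\end{proof}

\appendix

\section{The vertical weight}\label{a:weight}

\begin{proof}[Proof of Lemma~\ref{l:weight}]
Replacing $(\xi,\beta,w)$ by $(\xi/c,c\beta,c^2w)$ does not affect \eqref{eq:system} or \eqref{eq:mixed}. So we assume $\xi\psi=i\psi$. Let $O$ be a component of $\{\psi\ne0\}$. On $O$ put
\[
\rho=|\psi|,\qquad \psi^{-1}d\psi|_\D=a+ib,\qquad w=1+|a|^2-|b|^2 .
\]
These objects descend to the local leaf space, where we identify vectors and one-forms. We have $a=d\log\rho$, and \eqref{eq:system} becomes
\begin{equation}\label{eq:ab}
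\nabla a=-g-a\otimes a+b\otimes b,\qquad\nabla b=\beta-a\otimes b-b\otimes a .
\end{equation}
In particular $db=2\beta$, so $b\ne0$ on a dense subset of $O$.

\emph{Step 1: $a\perp b$.} Let $m=g(a,b)$. From \eqref{eq:ab},
\begin{equation}\label{eq:m}
d\big(\rho^2(1+|a|^2)\big)=2\rho^2m\,b,\qquad d(\rho^2m)=\rho^2\big(\beta(\cdot,a)-wb\big).
\end{equation}
Thus $\rho^2mb$ is closed, which means $\beta(\cdot,a)\wedge b+2m\beta=0$. Evaluating on $(X,a)$ gives $3m\beta(X,a)=0$. On the open set $\{m\ne0\}$ we get $\beta(\cdot,a)=0$, and then $\beta=0$. So this set is empty. After multiplying $\psi$ by a constant, \eqref{eq:m} and \eqref{eq:ab} give
\begin{equation}\label{eq:w}
\rho^2(1+|a|^2)=1,\qquad\beta(\cdot,a)=wb,\qquad dw=-2wa-2\beta(\cdot,b).
\end{equation}

\emph{Step 2: \eqref{eq:mixed} holds on $O$.} Apply \eqref{eq:ricci} to $\psi$, divide by $\psi$, and separate real and imaginary parts:
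\[
S_X(Y,a)=-3\beta(X,Y)b(X),\qquad S_X(Y,b)=3\beta(X,Y)a(X)+(\nabla_X\beta)(X,Y).
\]
The symmetry $S_X(a,b)=S_X(b,a)$ and \eqref{eq:w} yield $(\nabla_X\beta)(X,a)=\frac32b(X)\,Xw$. Now apply \eqref{eq:ricci} to any solution $u$, with $Y=a$. Its right-hand side is $S_X(\nabla_Hu,a)=-3\beta(X,\nabla_Hu)b(X)$. Hence
\[
3b(X)\Big[w\,Xu_1+\tfrac12u_1\,Xw+\beta(X,\nabla_Hu)\Big]=0,\qquad\forall X\in\D .
\]
Both factors are linear in $X$, and $b\ne0$ on a dense set. So the bracket vanishes on $O$.

\emph{Step 3: $O$ is dense and $w$ extends smoothly.} Write $\psi=x+iy$ and $P=|\psi|^2+|\nabla_H\psi|^2-1\in C^\infty(\Omega)$. By \eqref{eq:w}, on $O$ we have $|\nabla\rho|^2=1-\rho^2$ and
\begin{equation}\label{eq:P}
P=\rho^2|b|^2=1-w\rho^2,\qquad wP=\beta(\nabla_Hy,\nabla_Hx),\qquad dP(\nabla\rho)=-\frac{2P(1-P)}\rho .
\end{equation}
Let $z\in\Omega\cap\partial O$, so that $\psi(z)=0$. Since $P(1-P)=\rho^2\beta(\nabla_Hy,\nabla_Hx)$ on $O$, we have $P(z)\in\{0,1\}$.

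Suppose that $P(z)=0$. Take a neighborhood of $z$ on which $P<\frac12$ and $\rho<\frac12$. Follow $-\nabla\rho$ from a point of $O$ very close to $z$ at which $P>0$. The speed is at most $1$, and $\rho$ decreases at rate at least $\frac34$. So the curve stays in the neighborhood while $\rho\to0$. Along it, \eqref{eq:P} gives $d\log P/d\rho\le-1/\rho$. Hence $P\to\infty$, a contradiction.

Thus $P(z)=1$, that is $|\nabla_H\psi|^2(z)=2$. On $O$, the complex bilinear square $g(\nabla_H\psi,\nabla_H\psi)=\psi^2(|a|^2-|b|^2)$ has modulus $|1-\rho^2-P|$, so it vanishes at $z$. Therefore $\nabla_Hx$ and $\nabla_Hy$ are orthonormal at $z$. Near $z$ the zero set of $\psi$ is then a submanifold of codimension two. Its complement in a small neighborhood is connected, hence contained in $O$. This shows that $\overline O\cap\Omega$ is open, so it equals $\Omega$.

Near each such $z$, the formula $w=\beta(\nabla_Hy,\nabla_Hx)/P$ extends $w$ smoothly. The relations $\xi w=0$ and \eqref{eq:mixed} hold on $\Omega$ by continuity.
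\end{proof}

\end{document}
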